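\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mot}{p_{\mathit{Mot}}}
\newcommand{\kw}[1]{\mathtt{#1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\title{Self-Distances for Rounded Arithmetic\\
{\Large The Power of Branching}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
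  We study the evaluation of polynomials with small relative error. As in
  differential logical relations, the distance between
  programs is a function of their input rather than a number. A program subject to
  rounding is at a nonzero distance from itself. We compute this
  self-distance compositionally for branch-free programs, and prove that the
  outcome is optimal up to a constant. This allows us to settle a conjecture
  stated by Demmel, Dumitriu and Holtz in 2005: comparisons and branching
  strictly enlarge the class of polynomials which can be evaluated
  accurately. We also show that no library of accurate operations of bounded
  degree can replace branching, and that the number of branches needed can
  be exponential in the number of variables. Finally, we prove that the
  existence of an accurate branch-free program is decidable, on $\R^n$ for
  every finite library of integer polynomials, and on every open
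  semialgebraic domain for $+$, $-$ and $\times$. The first procedure also
  decides accurate evaluability on $\C^n$, with or without branching.
\end{abstract}

\section{Introduction}

Two programs which compute the same function on the real numbers stop being
interchangeable as soon as their operations are rounded. One of them may
return the right leading digits on an input where the other returns noise,
and the roles may be reversed on the next input. The usual remedy is to test
the input and branch to a formula which suits it. Branching has a price, on
vector hardware for instance, and one would like to know when it can be
avoided.

As an example, consider the Motzkin polynomial
\begin{equation}\label{eq:mot1}
  \mot=z^6+x^4y^2+x^2y^4-3x^2y^2z^2 .
\end{equation}
It vanishes at $(1,1,1)$. Near that point the four terms cancel, and a
program following~\eqref{eq:mot1} loses all relative accuracy. Setting
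$w=z^2$, $a=(x-z)(x+z)$ and $b=(y-z)(y+z)$, one obtains a second formula:
\begin{equation}\label{eq:mot2}
  \mot=wa^2+wab+wb^2+a^2b+ab^2 .
\end{equation}
This one is accurate near $(1,1,1)$, but its terms cancel near $(1,0,0)$. Is
there a third formula, accurate everywhere?

Questions of this kind were formalised by Demmel, Dumitriu and
Holtz~\cite{DDH}, in the traditional model where each operation commits an
arbitrary small relative error. They consider algorithms with and without
branching, and \emph{conjecture} that the former can evaluate strictly more
polynomials~\cite[Section~2.4]{DDH}. For $\mot$ they give an algorithm with
eight cases. Their stated goal is a \emph{decision procedure} which either
produces an accurate algorithm or shows that there is none. They obtain one
for homogeneous integer polynomials on $\C^n$ and the operations
$+,-,\times$, a setting in which branching is irrelevant. Over the reals,
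they prove a necessary condition on the zero set of the polynomial. It holds
with or without branching, and so cannot separate the two models. They also
show that accurate evaluability of certain dominant terms is necessary for
branch-free algorithms, and sufficient if branching is allowed. In the
presence of further accurate operations, called \emph{black boxes}, they
give a necessary condition and, over $\C$, sufficient ones. These results
and their consequences for linear algebra are surveyed in~\cite{DDHK}. To
our knowledge the conjecture has remained open, and so has the decision
problem for branch-free real algorithms.

A single number is too coarse a measure of error for these questions: the
worst-case relative error of both formulas above is infinite. We use
instead input-dependent error bounds, phrased in the vocabulary of the
\emph{differential logical relations} of Dal
Lago, Gavazzo and Yoshimizu~\cite{DGY}, whose idea goes back to Westbrook and
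Chaudhuri~\cite{WC}. There, the difference between two programs of function
type is itself a function. A program need not be at distance zero from
itself, its \emph{self-distance} measures its sensitivity, and a Fundamental
Lemma builds a self-distance by induction on the program. This fits rounded
arithmetic well, since two runs on the same input can disagree, by an amount
which depends on the input. A Fundamental Lemma only gives upper bounds,
however, and we are after impossibility results. Our main step is a
\emph{converse}: for branch-free programs, the self-distance built by
induction is the least one, up to a constant. Every accurate program thus
leaves an algebraic trace which can be analysed.

Our results are the following.
\begin{itemize}
\item
  We prove the Fundamental Lemma and its converse for arbitrary polynomial
  operations, and derive an exact criterion for the accuracy of branch-free
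  programs (Theorem~\ref{thm:criterion}).
\item
  We prove the conjecture. The Motzkin polynomial has no accurate
  branch-free program, while one comparison suffices
  (Theorem~\ref{thm:motzkin}).
\item
  We strengthen the separation. For all $m\geq2$ and $k\geq1$ we give a
  polynomial in $2k+1$ variables which can be evaluated with $+,-,\times$
  and $k$ comparisons, but needs at least $(4/3)^k$ cases even if
  \emph{every} real polynomial of degree at most $m$ is a black box
  (Theorem~\ref{thm:many}).
\item
  We solve the branch-free decision problem on $\R^n$ for every finite
  library of integer polynomials (Theorem~\ref{thm:decide}), and on every
  open semialgebraic domain for $+,-,\times$ (Theorem~\ref{thm:open}). The
  decision problem on $\C^n$ with black boxes follows
  (Corollary~\ref{cor:complex}).
\end{itemize}
Some of the tools are old. Bounding rounding errors by evaluating a formula
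on absolute values is standard~\cite{Higham}, and underlies floating-point
filters in computational geometry~\cite{Shewchuk}. Miller~\cite{Miller}
turned stability requirements into algebraic restrictions on programs for
bilinear forms. Our arguments on exponents are akin to the use of Newton
polytopes to show that $\mot$ is not a sum of squares~\cite{Reznick}.

\section{A Calculus with Rounded Real Numbers}

This section presents the model of~\cite{DDH} as a small calculus. Like that
model, it is first order, and has neither division nor loops.

\paragraph*{Terms}
An \emph{operation} is a polynomial with real coefficients. A \emph{library}
is a set of operations which contains addition and multiplication. The
\emph{classical} library contains nothing else. Other libraries may contain
constants, the maps $x+c$ and $cx$, the fused multiply-add $x+yz$, dot
products, and so on. Given inputs $x_1,\ldots,x_n$, \emph{operands} and
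\emph{terms} are defined by
\begin{align*}
  u&::=0\mid\pm x_i\mid\pm t,\\
  M,N&::=u\mid\kw{let}\ t=q(u_1,\ldots,u_r)\ \kw{in}\ M
  \mid\kw{if}\ u\leq u'\ \kw{then}\ M\ \kw{else}\ N,
\end{align*}
where $q$ is in the library and each variable $t$ is bound by an enclosing
$\kw{let}$. Subtraction, strict comparison and equality tests are definable.
A term is \emph{branch-free} if it contains no conditional. In general a
term is a finite tree. Each leaf, together with the $\kw{let}$s on the path
to it, forms a branch-free term, which we call a \emph{case}.

\paragraph*{Operational Semantics}
Number the $\kw{let}$s of $M$ from $1$ to $\nu$. A run is determined by an
input $x\in\R^n$ and by rounding errors $\delta\in\R^\nu$. The $j$-th
$\kw{let}$ binds its variable to $(1+\delta_j)\,q(u_1,\ldots,u_r)$. Inputs,
negations and comparisons are exact. We write $M(x,\delta)$ for the result
and $|\delta|$ for $\max_j|\delta_j|$.

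\begin{definition}[{\cite[Definition~2.1]{DDH}}]
  A term $M$ \emph{evaluates the polynomial $p$ accurately} on
  $D\subseteq\R^n$ if for every $\eta\in(0,1)$ there is $\eps\in(0,1)$ such
  that
  \[
  |M(x,\delta)-p(x)|\leq\eta\,|p(x)|
  \qquad\text{for all $x\in D$ and $|\delta|\leq\eps$.}
  \]
\end{definition}
In particular $M(x,0)=p(x)$ on $D$. Replacing a leaf $u$ by
$\kw{let}\ t=u+0\ \kw{in}\ t$ does not affect accuracy, so we assume that
every case returns its last variable.

\paragraph*{Templates and Primitives}
Let $X=(X_1,\ldots,X_n)$ and $T_1,T_2,\ldots$ be indeterminates. A
\emph{template} is a polynomial obtained from an operation by replacing each
argument by $0$, some $\pm X_i$, or some $\pm T_l$. We always collect like
terms, and write a template as $\sum_\beta c_\beta(X)T^\beta$. Its nonzero
coefficients $c_\beta(X)$ are called \emph{primitives} of the library. The
classical primitives are $\pm1$, $\pm2$, $\pm X_i$, $\pm X_iX_j$ and the
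nonzero forms $\pm X_i\pm X_j$. If all operations have degree at most $m$,
then so do all primitives.

A branch-free term $M$ thus yields templates
$Q_j=\sum_\beta c_{j,\beta}(X)T^\beta$, for $1\leq j\leq\nu$, where $Q_j$
involves only $T_1,\ldots,T_{j-1}$. Its intermediate results are
\begin{equation}\label{eq:run}
  t_j(x,\delta)=(1+\delta_j)\,
  Q_j\bigl(x,t_1(x,\delta),\ldots,t_{j-1}(x,\delta)\bigr),
\end{equation}
and $M(x,\delta)=t_\nu(x,\delta)$.

\section{Making Error Analysis Differential}\label{sect:diff}

Terms have the type $\mathit{REAL}^n\to\mathit{REAL}$. A difference at this
type, in the sense of~\cite{DGY}, maps an input and an error on that input
to an error on the output. Our inputs are exact, and the machine precision
takes the place of the second argument.

\begin{definition}
  A \emph{difference} is a function $d:\R^n\times(0,1]\to[0,\infty]$. Terms
  $M$ and $N$ are \emph{at distance $d$} if
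  $|M(x,\delta)-N(x,\delta')|\leq d(x,\eps)$ for all $x$ and $\eps$ and all
  $|\delta|,|\delta'|\leq\eps$. When $N=M$, we call $d$ a
  \emph{self-distance} of $M$.
\end{definition}

A template acts on differences through the absolute values of its
coefficients. This gives a candidate self-distance for every branch-free
term.

\begin{definition}
  In the notation of~\eqref{eq:run}, let
  \[
  S_j(x)=\sum_\beta|c_{j,\beta}(x)|\,
  S_1(x)^{\beta_1}\cdots S_{j-1}(x)^{\beta_{j-1}} .
  \]
  Let $\Pi_j$ be the set of polynomials $c_{j,\beta}\,g_1\cdots g_{j-1}$,
  where $c_{j,\beta}\neq0$ and $g_l$ is a product of $\beta_l$ members of
  $\Pi_l$, repetitions being allowed. The \emph{sensitivity} of $M$ is
  $S_M=S_\nu$, and its \emph{profile} is $\Pi_M=\Pi_\nu$.
\end{definition}
The members of $\Pi_j$ are products of primitives. Multiplying out the two
recursions shows that there are positive integers $n_g$ with
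\begin{equation}\label{eq:expand}
  t_j(X,0)=\sum_{g\in\Pi_j}n_g\,g,\qquad
  S_j(x)=\sum_{g\in\Pi_j}n_g\,|g(x)| .
\end{equation}

\begin{example}
  The term which computes $t_1=x_1+x_2$ and then $t_1+x_3$ has sensitivity
  $|x_1+x_2|+|x_3|$. The exact inputs $x_1$ and $x_2$ may cancel each other,
  but the rounded value $t_1$ is never credited with cancelling $x_3$.
\end{example}

We write $f\lesssim g$ if $f\leq Cg$ for some constant $C$, and $f\asymp g$
if also $g\lesssim f$. Constants may depend on the terms and polynomials at
hand, but never on the input.

\subsection{A Fundamental Lemma and Its Converse}

\begin{lemma}[Fundamental Lemma]\label{lem:fund}
  For every branch-free $M$ there is $C$ such that, for all $x$ and all
  $|\delta|\leq\eps\leq1$,
  \[
  |M(x,\delta)|\leq C\,S_M(x),\qquad
  |M(x,\delta)-M(x,0)|\leq C\eps\,S_M(x).
  \]
  In particular, $2C\eps\,S_M(x)$ is a self-distance of $M$.
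\end{lemma}
\begin{proof}
  We prove both bounds for $t_j$ and $S_j$, by induction on $j$. The first
  follows directly from~\eqref{eq:run}. For the second, write $t(\delta)$
  for the tuple of earlier results. Then
  \[
  t_j(x,\delta)-t_j(x,0)=\delta_jQ_j(x,t(\delta))
  +\sum_\beta c_{j,\beta}(x)\bigl(t(\delta)^\beta-t(0)^\beta\bigr).
  \]
  The first summand has absolute value $\lesssim\eps S_j(x)$. Changing the
  factors of $t(\delta)^\beta$ one at a time gives
  $|t(\delta)^\beta-t(0)^\beta|\lesssim\eps\prod_lS_l(x)^{\beta_l}$, which
  bounds the rest.
\end{proof}

Could a clever term do better, by making rounding errors cancel each other?
The answer is negative, because each result carries an error which no
earlier result has seen. For a polynomial $F$ in $\delta$, let $\|F\|$ be
the largest absolute value of a coefficient of $F$, when it is written in
the variables $s_j=1+\delta_j$. On polynomials of bounded degree all norms
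are equivalent, and
\begin{equation}\label{eq:norm}
  \|FF'\|\gtrsim\|F\|\,\|F'\| .
\end{equation}
Indeed, $\|FF'\|$ is continuous and positive on the compact set of pairs
with $\|F\|=\|F'\|=1$.

\begin{lemma}[Converse]\label{lem:converse}
  For every branch-free $M$ we have $S_M(x)\lesssim\|M(x,\cdot)\|$ on
  $\R^n$. Consequently, for each $\eps$ there is $c>0$ such that every
  self-distance $d$ of $M$ satisfies $d(x,\eps)\geq c\,S_M(x)$ for all $x$.
\end{lemma}
\begin{proof}
  For each $x$, regard the $t_j$ as polynomials in $s_1,\ldots,s_j$. Their
  degrees are bounded independently of $x$. We first show that every real
  polynomial $R=\sum_\beta r_\beta T^\beta$ in $T_1,\ldots,T_l$ satisfies
  \begin{equation}\label{eq:nocancel}
    \|R(t_1,\ldots,t_l)\|\gtrsim
    \max_\beta\,|r_\beta|\,\|t_1\|^{\beta_1}\cdots\|t_l\|^{\beta_l},
  \end{equation}
  with a constant depending only on $M$ and on a bound for the degree of
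  $R$. The proof is by induction on $l$, the case $l=0$ being trivial. Write
  $R=\sum_eR_eT_l^e$, where $R_e$ does not involve $T_l$. By~\eqref{eq:run},
  $t_l=s_lh$, where $h$ does not involve $s_l$, so that $\|h\|=\|t_l\|$. In
  \[
  R(t_1,\ldots,t_l)=\sum_es_l^e\,h^eR_e(t_1,\ldots,t_{l-1}),
  \]
  different summands carry different powers of $s_l$. Hence,
  by~\eqref{eq:norm},
  \[
  \|R(t_1,\ldots,t_l)\|=\max_e\|h^eR_e(t_1,\ldots,t_{l-1})\|
  \gtrsim\max_e\|t_l\|^e\,\|R_e(t_1,\ldots,t_{l-1})\|,
  \]
  and the induction hypothesis gives~\eqref{eq:nocancel}.

  Now take $R=Q_j(x,\cdot)$. Since $\|t_j\|=\|R(t_1,\ldots,t_{j-1})\|$, an
  induction on $j$ gives $\|t_j\|\gtrsim S_j(x)$. This is the first claim.

  For the second, write $M(x,\cdot)=s_\nu h$ and compare two runs which
  differ only in that $\delta_\nu$ is $\eps$ in one and $-\eps$ in the
  other. We get $d(x,\eps)\geq2\eps\max_{|\delta|\leq\eps}|h(\delta)|$. For
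  fixed $\eps$, this maximum is a norm equivalent to
  $\|h\|=\|M(x,\cdot)\|$.
\end{proof}

\subsection{From Self-Distances to Accuracy}

When a term branches, the case it reaches depends on the rounding errors as
well as on the input. Still, some case is reached often enough for
Lemma~\ref{lem:converse} to apply.

\begin{proposition}\label{prop:cases}
  Let $M$ evaluate $p$ accurately on $D$, and let $M_1,\ldots,M_L$ be its
  cases. There is $C$ such that for every $x\in D$ there is $i$ with
  \[
  C^{-1}|p(x)|\leq S_{M_i}(x)\leq C|p(x)| .
  \]
\end{proposition}
\begin{proof}
  Let $\eps$ correspond to $\eta=1/2$, and let $e$ bound the degrees in
  $\delta$ of the polynomials $M_i(x,\delta)$. Fix a grid
  $\Gamma\subseteq[-\eps,\eps]^\nu$ with $Le+1$ points in each direction. No
  nonzero polynomial of degree at most $Le$ vanishes on $\Gamma$. Call
  $\Gamma'\subseteq\Gamma$ \emph{determining} if no nonzero polynomial of
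  degree at most $e$ vanishes on it. Then $\max_{\Gamma'}|F|$ is a norm on
  such polynomials $F$. As $\Gamma$ has finitely many subsets,
  $\|F\|\lesssim\max_{\Gamma'}|F|$ holds with one constant for all
  determining $\Gamma'$.

  Given $x\in D$, split $\Gamma$ into $\Gamma_1,\ldots,\Gamma_L$ according
  to the case reached. Some $\Gamma_i$ is determining, since otherwise a
  product of $L$ nonzero polynomials of degree at most $e$ would vanish on
  $\Gamma$. For $\delta\in\Gamma_i$ we have
  $\frac12|p(x)|\leq|M_i(x,\delta)|\leq\frac32|p(x)|$. Therefore
  \[
  |p(x)|\lesssim S_{M_i}(x)\lesssim\|M_i(x,\cdot)\|\lesssim|p(x)|,
  \]
  where the first step is Lemma~\ref{lem:fund} and the second is
  Lemma~\ref{lem:converse}.
\end{proof}

\begin{theorem}\label{thm:criterion}
  A branch-free term $M$ evaluates $p$ accurately on $D$ if and only if
  $M(x,0)=p(x)$ on $D$, and $|g|\lesssim|p|$ on $D$ for every $g\in\Pi_M$.
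  In that case its relative error is $O(\eps)$.
\end{theorem}
\begin{proof}
  By~\eqref{eq:expand}, the second condition says that $S_M\lesssim|p|$ on
  $D$. Necessity is Proposition~\ref{prop:cases} with $L=1$. Sufficiency and
  the error bound follow from Lemma~\ref{lem:fund}.
\end{proof}

For the classical library we can eliminate the term from the statement. Call
\emph{elementary product} any product of one or more of the forms $X_i$ and
$X_i\pm X_j$, with $i\neq j$.

\begin{corollary}\label{cor:classical}
  A polynomial $p$ has an accurate classical branch-free term on $D$ if and
  only if it agrees on $D$ with an integer linear combination of elementary
  products $g$, each of which satisfies $|g|\lesssim|p|$ on $D$.
\end{corollary}
\begin{proof}
  By induction on $j$, every member of $\Pi_j$ has a factor $c_{l,0}$, and
  classical templates have no constant term. So every member of $\Pi_M$ is a
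  nonzero integer multiple of an elementary product, and necessity follows
  from Theorem~\ref{thm:criterion} and~\eqref{eq:expand}. Conversely,
  compute each form by one addition, each product by multiplications, and
  the linear combination by repeated additions. Up to integer factors, the
  profile of this term consists of the given products.
\end{proof}

\subsection{The Motzkin Polynomial, Revisited}

We need one observation on tests, which will serve again in the next
section.

\begin{lemma}\label{lem:test}
  Let $f,f'\geq0$ have accurate branch-free terms on $\R^n$. If $p$ has an
  accurate branch-free term on each of the regions $\{f\leq2f'\}$ and
  $\{f'\leq2f\}$, then it has an accurate term on $\R^n$ with one
  comparison.
\end{lemma}
\begin{proof}
  Compare the computed values of $f$ and $f'$, and branch to the
  corresponding term. Once both have relative error at most $1/3$, the
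  outcome $\leq$ implies $f\leq2f'$, and the other outcome implies
  $f'\leq2f$.
\end{proof}

\begin{theorem}\label{thm:motzkin}
  The polynomial $\mot$ is evaluated accurately on $\R^3$ by a classical
  term with one comparison. It is not evaluated accurately on $\R^3$ by any
  branch-free term, even if all real operations of degree at most one are
  added to the classical library.
\end{theorem}
\begin{proof}
  Suppose that $M$ is branch-free and accurate. Every $g\in\Pi_M$ is a
  product of affine polynomials, and $|g|\lesssim\mot$ by
  Theorem~\ref{thm:criterion}. Since $\mot(0,0,1)=1$,
  equation~\eqref{eq:expand} provides $g\in\Pi_M$ with $g(0,0,1)\neq0$. Now
  $\mot(x,0,1)=1$ for all $x$. So $g(x,0,1)$ is a nonzero bounded polynomial
  in $x$, and hence no factor of $g$ involves $x$. In the same way, no
  factor involves $y$. Thus $g(1,1,1)=g(0,0,1)\neq0$. This contradicts
  $\mot(1,1,1)=0$.

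  For the positive part we apply Lemma~\ref{lem:test} and
  Corollary~\ref{cor:classical}, with $f=16(a^2+b^2)$ and $f'=w^2$ in the
  notation of~\eqref{eq:mot2}. Both $f$ and $f'$ are sums of nonnegative
  elementary products.
  \begin{itemize}
  \item
    Suppose $f\leq2f'$, and let $\theta=|a|+|b|$. Then $\theta\leq w/2$. We
    have $a^2+ab+b^2\geq\theta^2/4$ and
    $|ab(a+b)|\leq\theta^3/4\leq w\theta^2/8$, so $\mot\geq w\theta^2/8$.
    Each product in~\eqref{eq:mot2} has absolute value at most $w\theta^2$.
  \item
    Suppose $f'\leq2f$, and let $\Sigma=z^6+x^4y^2+x^2y^4$. By the
    inequality between arithmetic and geometric means, each term
    of~\eqref{eq:mot1} has absolute value at most $\Sigma$. Assume that
    $\mot/\Sigma\to0$ along a sequence in this region. By compactness and
    the equality case of that inequality, each of the three terms of
    $\Sigma$, divided by $\Sigma$, tends to $1/3$. Then $x^2/z^2$ and
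    $y^2/z^2$ tend to $1$, so $f/f'\to0$, which is impossible. Hence
    $\Sigma\lesssim\mot$.\qedhere
  \end{itemize}
\end{proof}

This proves the conjecture of Demmel, Dumitriu and Holtz.

\begin{remark}
  Rounding is \emph{deterministic} if an operation always commits the same
  error on the same arguments. In~\cite[Section~2.5]{DDH} this variant is
  reduced to ours by means of branching. It does not help branch-free terms
  on an open domain either. Delete, in order, each $\kw{let}$ which applies
  the same operation as an earlier one to the same polynomials in
  $(x,\delta)$, and reuse the earlier result. Under deterministic rounding
  the output is unchanged. For $(x,\delta)$ outside a proper algebraic set,
  the new term never applies an operation twice to the same values, so
  $\delta$ is realised by a deterministic rounding. The accuracy inequality
  then holds on a dense set, and by continuity everywhere.
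\end{remark}

\section{Strengthening the Separation through Counting Cases}

Theorem~\ref{thm:motzkin} leaves two hopes open. A richer library might make
branching unnecessary, and a few cases might always be enough. We refute
both with a single family of polynomials. For $m\geq2$ and $k\geq1$, let
\[
G_m(x,y,z)=(xy^mz-z^{m+2})^2+(xy^{m+1}-z^{m+2})^2,\qquad
p_{m,k}=\prod_{l=1}^kG_m(x_l,y_l,z).
\]

\begin{proposition}\label{prop:upper}
  The polynomial $p_{m,k}$ is evaluated accurately on $\R^{2k+1}$ by a
  classical term which performs $k$ comparisons in each run.
\end{proposition}
\begin{proof}
  A product of accurate values is accurate, so it suffices to evaluate $G_m$
  with one comparison. Let $\xi=x-z$ and $\zeta=y-z$. As an integer form in
  $z,\xi,\zeta$,
  \[
  G_m=z^{2m+2}\bigl((\xi+m\zeta)^2+(\xi+(m+1)\zeta)^2\bigr)
  +\text{terms of degree at least $3$ in $\xi,\zeta$}.
  \]
  The quadratic form in parentheses is positive definite. So if the integer
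  $K$ is large enough, then on the region $K(\xi^2+\zeta^2)\leq2z^2$ every
  monomial of this expansion has absolute value
  $\lesssim z^{2m+2}(\xi^2+\zeta^2)\lesssim G_m$.

  On the region $z^2\leq2K(\xi^2+\zeta^2)$ we expand $G_m$ in $x,y,z$
  instead. Put $A=xy^mz$, $B=xy^{m+1}$ and $Z=z^{m+2}$, so that
  $G_m=(A-Z)^2+(B-Z)^2$. Every monomial has absolute value at most
  $\Sigma=(|A|+|B|+|Z|)^2$. If $G_m/\Sigma\to0$ along a sequence, then $A/Z$
  and $B/Z$ tend to $1$. Hence $y/z=B/A\to1$ and $x/z\to1$, and the sequence
  leaves the region. So $\Sigma\lesssim G_m$ there. We conclude by
  Corollary~\ref{cor:classical} and Lemma~\ref{lem:test}, with
  $f=K(\xi^2+\zeta^2)$ and $f'=z^2$.
\end{proof}

For the lower bound we set $z=1$, and compare sensitivities with
$G=G_m(x,y,1)$ along four families of curves. Let $\lambda,\mu,\tau$ be
indeterminates, and consider the following substitutions for $(x,y)$:
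\[
\varphi_0=(\lambda\tau,\mu),\qquad
\varphi_1=(\lambda\tau^{-m},\mu\tau),\qquad
\varphi_2=(\lambda\tau^{m+1},\mu\tau^{-1}),\qquad
\varphi_3=(1+\lambda\tau,1+\mu\tau).
\]
Let $\mathbb F$ be a field of characteristic zero. For a nonzero
$h\in\mathbb F[x,y]$, the Laurent polynomial $h\circ\varphi_i$ is nonzero,
and we let $o_i(h)$ be the least exponent of $\tau$ in it. Clearly
$o_i(hh')=o_i(h)+o_i(h')$. Since $G=(xy^m-1)^2+(xy^{m+1}-1)^2$, we have
\[
o_0(G)=o_1(G)=o_2(G)=0,\qquad o_3(G)=2 .
\]
An \emph{$m$-product} is a nonzero product of polynomials of degree at most
$m$.

\begin{lemma}\label{lem:four}
  No finite set $\Pi$ of $m$-products in $\mathbb F[x,y]$ satisfies
  $\min_{g\in\Pi}o_i(g)=o_i(G)$ for all $i\in\{0,1,2,3\}$.
\end{lemma}
\begin{proof}
  Otherwise there is $g\in\Pi$ with $o_0(g)=0$, $o_1(g)\geq0$, $o_2(g)\geq0$
  and $o_3(g)\geq2$. Write $g$ as a product of factors $h$ of degree at most
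  $m$. Over the monomials $x^ay^b$ of a factor $h$, the order $o_0(h)$ is
  the least value of $a$, the order $o_1(h)$ is the least value of $b-ma$,
  and $o_2(h)$ is the least value of $(m+1)a-b$.

  As $o_0(g)=0$, each factor $h$ contains a monomial $y^{b_0}$. Thus
  $o_1(h)\leq b_0$ and $o_2(h)\leq-b_0$, so $o_1(h)+o_2(h)\leq0$. These sums
  add up to $o_1(g)+o_2(g)\geq0$, so equality holds everywhere. Every
  monomial $x^ay^b$ of $h$ therefore satisfies
  \[
  ma\leq b-b_0\leq(m+1)a .
  \]
  If $a\geq1$, then $a+b\geq m+1$, which exceeds the degree of $h$. So $a=0$
  and $b=b_0$. Hence $g$ is a constant times a power of $y$, and $o_3(g)=0$,
  a contradiction.
\end{proof}

We now iterate this over the $k$ pairs of variables. For a word
$\sigma\in\{0,1,2,3\}^k$, let $\varphi_\sigma$ apply $\varphi_{\sigma_l}$ to
$(x_l,y_l)$, with separate indeterminates $\lambda_l,\mu_l,\tau_l$ for each
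$l$. For $g\neq0$, let $\ord_\sigma(g)\in\Z^k$ be the lexicographically
least exponent of $(\tau_1,\ldots,\tau_k)$ in $g\circ\varphi_\sigma$. Put
$G^{(k)}=\prod_lG(x_l,y_l)$. A finite set $\Pi$ of nonzero polynomials
\emph{serves} $\sigma$ if it is nonempty and
$\min_{g\in\Pi}\ord_\sigma(g)=\ord_\sigma(G^{(k)})$.

\begin{lemma}\label{lem:serve}
  A finite set $\Pi$ of $m$-products in
  $\mathbb F[x_1,y_1,\ldots,x_k,y_k]$ serves at most $3^k$ words.
\end{lemma}
\begin{proof}
  We use induction on $k$, for all fields of characteristic zero at once.
  The case $k=0$ is trivial. For $k\geq1$, define $o_i(g)$ by viewing $g$ as
  a polynomial in $x_1,y_1$ over the field
  $\mathbb F(x_2,y_2,\ldots,x_k,y_k)$. Let $\ini_i(g)$ be the coefficient of
  $\tau_1^{o_i(g)}$ after $\varphi_i$ has been applied to $(x_1,y_1)$. It is
  a polynomial in the remaining variables over $\mathbb F(\lambda_1,\mu_1)$.
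  The map $\ini_i$ is multiplicative and does not raise degrees, so it sends
  $m$-products to $m$-products. It sends $G^{(k)}$ to a nonzero scalar times
  $\prod_{l\geq2}G(x_l,y_l)$. Moreover,
  \[
  \ord_{i\sigma'}(g)=\bigl(o_i(g),\ \ord_{\sigma'}(\ini_i(g))\bigr).
  \]
  So if $\Pi$ serves $i\sigma'$, then $\min_{g\in\Pi}o_i(g)=o_i(G)$, and the
  set $\{\ini_i(g)\mid g\in\Pi,\ o_i(g)=o_i(G)\}$ serves $\sigma'$. By
  Lemma~\ref{lem:four}, the first condition holds for at most three letters
  $i$. For each of them, the second holds for at most $3^{k-1}$ words
  $\sigma'$.
\end{proof}

\begin{theorem}\label{thm:many}
  Let the library consist of all real polynomials of degree at most $m$, in
  any number of arguments. Every term which evaluates $p_{m,k}$ accurately
  on $\R^{2k+1}$ has at least $(4/3)^k$ cases. In particular it is not
  branch-free, and some path in it has at least $k\log_2(4/3)$ comparisons.
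\end{theorem}
\begin{proof}
  Let $M_1,\ldots,M_L$ be the cases. Let $\Pi^i$ be the set of nonzero
  polynomials obtained from $\Pi_{M_i}$ by setting $z=1$. Its members are
  $m$-products. We show that every word $\sigma$ is served by some $\Pi^i$.
  Lemma~\ref{lem:serve} then gives $L\cdot3^k\geq4^k$.

  Fix $\sigma$, and let $g$ range over the finite set
  $\{G^{(k)}\}\cup\bigcup_i\Pi^i$. The coefficient of the lexicographically
  least term of $g\circ\varphi_\sigma$ is a nonzero real polynomial in the
  $\lambda_l$ and $\mu_l$. Give these indeterminates real values at which
  none of those coefficients vanishes. Choose positive integers
  $\omega_1,\ldots,\omega_k$ such that $\langle\omega,\cdot\rangle$ orders
  the finitely many exponents occurring in the $g\circ\varphi_\sigma$
  exactly as the lexicographic order does. Setting $\tau_l=\tau^{\omega_l}$
  and $z=1$ gives a curve in $\R^{2k+1}$, along which
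  \[
  |g|\asymp\tau^{\langle\omega,\ord_\sigma(g)\rangle}
  \qquad\text{as }\tau\to0^+ .
  \]
  By Proposition~\ref{prop:cases} and the pigeonhole principle, there is one
  $i$ such that $S_{M_i}\asymp G^{(k)}$ along a sequence $\tau\to0^+$.
  By~\eqref{eq:expand}, $\Pi^i$ is then nonempty and
  $\min_{g\in\Pi^i}\langle\omega,\ord_\sigma(g)\rangle
  =\langle\omega,\ord_\sigma(G^{(k)})\rangle$. So $\Pi^i$ serves $\sigma$.
\end{proof}

The proof never looks at the tests. The bound thus holds even if the case is
chosen by an oracle which knows the input and all the rounding errors.
Together with Proposition~\ref{prop:upper}, it shows that the optimal number
of comparisons for $p_{m,k}$ is $\Theta(k)$, with or without the black
boxes.

\section{An Algorithmic Perspective}

So far we have used sensitivities to rule out terms for particular
polynomials. We now use them to search through all branch-free terms at
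once. In this section $p$ has integer coefficients, and domains are
semialgebraic sets defined over $\Q$. We assume $p\neq0$ and
$D\neq\emptyset$, the other cases being trivial. Whether $|g|\lesssim|p|$ on
$D$ is a first-order question about the reals, and is therefore
decidable~\cite{Tarski}. By Theorem~\ref{thm:criterion}, so is the accuracy
of a given branch-free term with integer operations. If an accurate term
exists, it can thus be found by enumeration, together with a suitable $\eps$
for any rational $\eta$. What remains is to decide existence.

\subsection{Arbitrary Libraries}

Corollary~\ref{cor:classical} does not carry over literally to black boxes,
because a primitive need not be computable on its own. The operation
$(X_1+X_2+X_3)X_4$, for example, has $X_1+X_2+X_3$ as a primitive, but only
offers its multiples. We therefore classify terms by their profiles, and
compute what each class can achieve as a least fixed point, in the style of
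Karr's analysis of affine invariants~\cite{Karr}.

Fix a finite library of integer polynomials, of arity at most $r$, and a
degree bound $\Delta$. Up to renaming, there are finitely many templates,
and they can all be written with $T_1,\ldots,T_r$. From now on we identify
products of primitives which differ by a nonzero rational factor. The set
$\mathcal P$ of such products of degree at most $\Delta$ is then finite. For
$E\subseteq\mathcal P$, let
\[
V_E=\{M(X,0)\mid M\text{ is branch-free and }\Pi_M\subseteq E\}.
\]
For a template $Q=\sum_\beta c_\beta T^\beta$ and sets
$E_1,\ldots,E_r\subseteq\mathcal P$, let $Q[E_1,\ldots,E_r]$ be the set of
products $c_\beta g_1\cdots g_r$, where $c_\beta\neq0$ and $g_l$ is a
product of $\beta_l$ members of $E_l$. A family
$(W_E)_{E\subseteq\mathcal P}$ of additive subgroups of $\Z[X]$ is
\emph{closed} if, for every template $Q$,
\begin{equation}\label{eq:rule}
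  Q[E_1,\ldots,E_r]\subseteq E\ \text{ and }\ f_l\in W_{E_l}\text{ for all }l
  \quad\Longrightarrow\quad Q(X,f_1,\ldots,f_r)\in W_E .
\end{equation}

\begin{lemma}\label{lem:least}
  The family $(V_E)$ is the least closed family.
\end{lemma}
\begin{proof}
  The term computing $0+0$ has empty profile, so $0\in V_E$. Given two
  terms, run them one after the other and subtract the results. The new
  profile is the union of the old ones, so $V_E$ is a subgroup. Similarly,
  given terms for $f_1,\ldots,f_r$, run them with disjoint variables and
  apply the operation from which $Q$ arises. The new profile is contained in
  $Q[E_1,\ldots,E_r]$. So $(V_E)$ is closed.

  Now let $(W_E)$ be closed, and let $M$ be branch-free. We show by
  induction on $j$ that $\Pi_j\subseteq E\subseteq\mathcal P$ implies
  $t_j(X,0)\in W_E$. If $\Pi_l$ is empty, then $t_l(X,0)=0$
  by~\eqref{eq:expand}. Let $Q$ be obtained from $Q_j$ by setting $T_l=0$
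  for all such $l$. It is again a template, and using it in place of $Q_j$
  changes neither $t_j(X,0)$ nor $\Pi_j$. If $T_l$ occurs in $Q$, then every
  member of $\Pi_l$ divides a member of $\Pi_j$. Hence
  $\Pi_l\subseteq\mathcal P$, and $t_l(X,0)\in W_{\Pi_l}$ by the induction
  hypothesis. After renaming, apply~\eqref{eq:rule} with $E_l=\Pi_l$ and
  $f_l=t_l(X,0)$ for the indeterminates which occur in $Q$, and with
  $E_l=\emptyset$ and $f_l=0$ for the others.
\end{proof}

\begin{lemma}\label{lem:compute}
  Finite generating sets of the groups $V_E$ can be computed from the
  library, $n$ and $\Delta$.
\end{lemma}
\begin{proof}
  Start with $W_E=\{0\}$ for all $E$. In each round, enlarge every $W_E$ to
  the subgroup generated by $W_E$ and by all the polynomials required
  by~\eqref{eq:rule}.

  A round is effective. Write each $f_l$ as a combination of the current
  generators of $W_{E_l}$, with integer unknowns
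  $\kappa=(\kappa_1,\ldots,\kappa_s)$ in total. Then $Q(X,f_1,\ldots,f_r)$
  is a polynomial function of $\kappa$, of degree at most $e=\deg Q$. By
  Newton's interpolation formula, each of its values on $\Z^s$ is an integer
  combination of its values on $\{0,\ldots,e\}^s$. It suffices to add these
  finitely many values.

  By Lemma~\ref{lem:least}, we always have $W_E\subseteq V_E$.
  By~\eqref{eq:expand}, $V_E$ lies in the group of integer polynomials of
  degree at most $\Delta$. This group is finitely generated, so it has no
  infinite strictly ascending chain of subgroups. As there are finitely many
  sets $E$, some round adds nothing, and integer linear algebra detects
  this. At that point $(W_E)$ is closed, and so it equals $(V_E)$.
\end{proof}

\begin{theorem}\label{thm:decide}
  Given a finite library of integer polynomials, $p\in\Z[X]$, and a
  semialgebraic domain $D$ which contains a nonempty open cone, such as
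  $\R^n$ or an orthant, it is decidable whether some branch-free term
  evaluates $p$ accurately on $D$.
\end{theorem}
\begin{proof}
  Let $\Delta=\deg p$, and compute
  $E=\{g\in\mathcal P\mid|g|\lesssim|p|\text{ on }D\}$. We claim that an
  accurate branch-free term exists if and only if $p\in V_E$, which is
  decidable by Lemma~\ref{lem:compute}.

  If $p\in V_E$, the witnessing term is accurate by
  Theorem~\ref{thm:criterion}. Conversely, let $M$ be accurate. Since $D$
  has interior points, $M(X,0)=p$ as polynomials. Let $g\in\Pi_M$, so that
  $|g|\lesssim|p|$ on $D$. Pick a point of the cone at which the top
  homogeneous part of $g$ is nonzero, and scale it to infinity. This shows
  that $\deg g\leq\Delta$. Thus $\Pi_M\subseteq E$ and $p\in V_E$.
\end{proof}

In the complex version of the model, inputs and rounding errors are complex,
and the only test is equality. As observed in~\cite{DDH}, branching is then
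useless. Our procedure therefore covers all terms.

\begin{corollary}\label{cor:complex}
  Given a finite library of integer polynomials and $p\in\Z[X]$, it is
  decidable whether some term, with or without branching, evaluates $p$
  accurately on $\C^n$.
\end{corollary}
\begin{proof}
  In an accurate term, follow the path on which a test succeeds only if its
  two operands are the same polynomial in $(x,\delta)$. Every $(x,\delta)$
  outside a proper algebraic set takes this path. By continuity, the case at
  its end is accurate on all of $\C^n$. So we may restrict attention to
  branch-free terms. The proofs of Lemmas~\ref{lem:fund}
  and~\ref{lem:converse}, Proposition~\ref{prop:cases} and
  Theorems~\ref{thm:criterion} and~\ref{thm:decide} hold unchanged over
  $\C$. The condition $|g|\lesssim|p|$ is decided by separating real and
  imaginary parts.
\end{proof}

\subsection{Arbitrary Open Domains}

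On a bounded domain, products of arbitrarily high degree can be dominated by
$p$, and the argument above does not apply. For the classical library, the
exponents of these products still have a finite description.

Let $\mathbb K$ be the real closed field of real Puiseux series in $\tau$,
and let $v(\xi)\in\Q$ be the least exponent of a nonzero series $\xi$. We
use the following fact.
\begin{quote}
  If $A\subseteq(\mathbb K\setminus\{0\})^s$ is semialgebraic and defined
  over $\Q$, then $v(A)\subseteq\Q^s$ is a finite union of cones, each
  defined by finitely many strict or weak homogeneous linear inequalities
  with integer coefficients. These can be computed from a definition of $A$.
\end{quote}
It is a consequence of Pas's theorem~\cite{Pas}: in henselian valued fields
of residue characteristic zero with an angular component map, every formula
is equivalent to one without quantifiers over the field. See
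\cite[Section~3]{AGS} for this application. Indeed, the formula defining
$v(A)$ has no parameters and no free field variables. It thus reduces to
sentences about the residue field $\R$ and formulas about $(\Q,+,<)$, where
quantifiers can be eliminated in turn. The reduction is effective because
the theories involved are recursively axiomatised.

\begin{theorem}\label{thm:open}
  Given $p\in\Z[X]$ and an open semialgebraic domain $D$, it is decidable
  whether some classical branch-free term evaluates $p$ accurately on $D$.
\end{theorem}
\begin{proof}
  List the forms $X_i$ and $X_i\pm X_j$ as $\ell_1,\ldots,\ell_s$, and let
  \[
  \Lambda=\{\alpha\in\N^s\setminus\{0\}\mid
  |\ell^\alpha|\lesssim|p|\text{ on }D\}.
  \]
  As $D$ is open, Corollary~\ref{cor:classical} asks whether the polynomial
  $p$ lies in the integer span of the $\ell^\alpha$ with $\alpha\in\Lambda$.

  Let $D'$ be the subset of $D$ on which $p\,\ell_1\cdots\ell_s\neq0$. It is
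  dense in $D$, so it defines the same set $\Lambda$. Let $D'(\mathbb K)$ be
  the subset of $\mathbb K^n$ with the same definition. We claim that a
  nonzero $\alpha$ is in $\Lambda$ if and only if
  \begin{equation}\label{eq:trop}
    \textstyle\sum_i\alpha_i\,v(\ell_i(\xi))\geq v(p(\xi))
    \qquad\text{for all }\xi\in D'(\mathbb K).
  \end{equation}
  Indeed, a real bound on $|\ell^\alpha/p|$ transfers from $\R$ to
  $\mathbb K$, and gives~\eqref{eq:trop}. If there is no such bound, then
  the first-order sentence expressing unboundedness transfers as well. It
  provides $\xi$ with $|\ell^\alpha(\xi)/p(\xi)|>\tau^{-1}$,
  and~\eqref{eq:trop} fails.

  By the fact above, the vectors
  $(v(\ell_1(\xi)),\ldots,v(\ell_s(\xi)),v(p(\xi)))$ fill a computable
  finite union of rational polyhedral cones. It is enough to
  check~\eqref{eq:trop} on generators of the closures of the nonempty ones.
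  Adding the inequality $\sum_i\alpha_i\geq1$, we obtain $\Lambda$ as the
  set of solutions in $\N^s$ of a computable finite system of linear
  inequalities. A Hilbert basis of the homogenised system~\cite{Schrijver}
  yields finite sets $A,B\subseteq\N^s$ such that $\Lambda$ consists of the
  sums of one element of $A$ and any number of elements of $B$.

  We must therefore decide whether
  $p\in\sum_{\alpha\in A}\ell^\alpha\cdot\Z[\ell^\beta\mid\beta\in B]$. Let
  $Y$ be a fresh indeterminate. Comparing coefficients of $Y$ shows that
  this holds if and only if $Yp$ belongs to the subring of $\Z[X,Y]$
  generated by the $\ell^\beta$ and the $Y\ell^\alpha$. Membership in a
  finitely generated subring of a polynomial ring over $\Z$ is decidable, by
  the tag-variable method of~\cite{SS} with the canonical normal forms over
  $\Z$ of~\cite{KK}.
\end{proof}

\section{Conclusion}

We have measured the effect of rounding on a program by its self-distance, a
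function of the input, as in differential logical relations~\cite{DGY}.
For branch-free programs, the self-distance given by the Fundamental Lemma
turns out to be the least one, up to a constant. This reduces accuracy to a
property of a finite set of products of primitives. From there we obtained a
proof of the branching conjecture of Demmel, Dumitriu and Holtz~\cite{DDH},
an exponential lower bound on the number of cases which withstands all black
boxes of bounded degree, and decision procedures for branch-free evaluation.

Several questions lie outside the reach of these results.
\begin{itemize}
\item
  The first concerns \emph{counting}. The optimal number of cases for
  $p_{m,k}$ lies between $(4/3)^k$ and $2^k$, and we do not know its exact
  value. Nor do we know how to compute the optimal number of cases for a
  given polynomial.
\item
  The second concerns \emph{the language}. Like~\cite{DDH}, we have left out
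  division, and our lower bounds say nothing about it. We have also used
  differences at first-order types only. A converse to the Fundamental Lemma
  at higher types would have to account for sharing, since a rounded value
  cancels exactly against itself but not against a recomputed copy.
\end{itemize}

\end{document}
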